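# First-order, tricritical and multicritical superradiance in a self-organized two-dimensional Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The order of the superradiant transition of a Fermi gas in a cavity is controlled by Fermi surface nesting. For strong pumping, a fourth-order calculation by Xu, Sun and He found a tricritical point in 1D and concluded that the 2D gas has none. We treat the same model to all orders in the cavity field, using an exact sum rule, and show that the conclusion about 2D does not hold. At zero temperature the 2D transition is first order for fillings $k_*\le k_F<1/2$, where $k_*\approx0.474$. For every $k_F\ge1/2$ it is continuous, and the order-parameter exponent runs through $2,\frac12,\frac13,\frac14,\dots$ as the filling grows. Just above each nesting filling $k_F=n/2$ with $n\ge3$, the photon number jumps inside the superradiant phase by a factor that tends to $2n/(2n-1)$. At low temperature we prove that the 2D gas has a line of tricritical points, $k_F^2=1/4-y_0T+O(T^{3/2})$. We also find the exact thermal scaling of the threshold in 1D and 2D.

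## I. Introduction

A transversely pumped Fermi gas in a cavity can order into a density wave and scatter light collectively. The transition has been observed in degenerate gases [1,2], and a recent experiment followed its threshold through the densities at which the recoil momentum matches the diameter of the Fermi sea [3]. The role of Fermi surface nesting (FSN) was predicted in Refs. [4–6].

Keeling, Bhaseen and Simons [4] and Piazza and Strack [5] also found first-order transitions, by minimizing the free energy numerically. In their 2D models the atoms move along the pump, and the potential contains a term quadratic in the cavity field. Reference [4] traces its tricritical point to that term, and its critical end point to a band crossing in the chequerboard lattice.

Xu, Sun and He [7] studied the strong-pump limit, where neither mechanism is available. They showed that second-order FSN makes the quartic Landau coefficient $\eta$ change sign in 1D. In 2D they reported $\eta>0$ at all fillings, and concluded that tricriticality is confined to 1D. They also found that the threshold moves with temperature as $T^\nu$ with $\nu>1$.

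Here we replace the fourth-order expansion by an exact expression for the 2D free energy. This gives control of the global minimum, which no finite Landau expansion provides. The 2D gas turns out to have first-order transitions, a critical end point, a tricritical line, and multicritical lines of every order.

Several ingredients are known. Our sum rule is a trace formula of the type used for the Korteweg–de Vries equation [8,9]. The positivity of its remainder is the periodic Lieb–Thirring inequality at exponent $3/2$ [10]. The flat response of the ideal 2D gas at small wave vectors is known at linear order [11] and beyond it [12,13].

Related effects also occur in other models. Generalized Dicke models reach multicritical points of any order when additional couplings are tuned [14]. Fluctuations have been argued to make a 2D transition at wave vector $2k_F$ first order [15], whereas our mechanism is present in mean-field theory. A singular end point that becomes an ordinary tricritical point at $T>0$ was recently found in a cavity-coupled spin chain [16].

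## II. Exact free energy of the strongly pumped 2D Fermi gas

We measure momenta in units of the cavity wave number and energies in units of the recoil energy, with $\hbar=k_B=1$. The Hamiltonian of Ref. [7] is

$$H=Aa^\dagger a+\sum_{\vec k}\vec k^{\,2}c^\dagger_{\vec k}c_{\vec k}-\sqrt{\frac BN}\,(a+a^\dagger)\sum_{\vec k,\pm}c^\dagger_{\vec k}c_{\vec k\pm\vec e_x}.\tag{1}$$

Here $A>0$ is the cavity detuning and $B>0$ is the pumping strength. As in Refs. [4,5,7], we take $N\to\infty$ at fixed density and replace $a$ by a number $\psi$, which is real at the minimum. All results concern this mean-field free energy $F$.

The 2D density is $k_F^2/4\pi$. Motion along $y$ is free, and motion along $x$ is governed by the Mathieu operator

$$h=-\partial_x^2-2v\cos x,\qquad v=2\psi\sqrt{B/N},\qquad s\equiv v^2 .$$

Let $\gamma(E,s)\ge0$ be the imaginary part of the quasimomentum of $h$. It vanishes on the bands and is positive elsewhere. Define

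$$L(x)=\frac1{4\cosh^2(x/2)},\qquad K(y)=\int_0^\infty\!\sqrt x\,L(y-x)\,dx=-\frac{\sqrt\pi}2\mathrm{Li}_{1/2}(-e^y).$$

Put $K_T(x)=\sqrt T\,K(x/T)$ and $K_0(x)=\sqrt{x_+}$, where $x_+=\max(x,0)$.

**Result 1** (Appendix A). *For every filling, field amplitude and $T\ge0$,*

$$\frac{k_F^2F}{N}=\mathrm{const}-\varepsilon s+W(s),\qquad\varepsilon\equiv1-\frac{Ak_F^2}{4B},\tag{2}$$

$$W(s)=\max_\mu\Big[R_T(\mu,s)-\tfrac12(\mu-k_F^2)^2\Big],\qquad R_T(\mu,s)=\frac4\pi\int_{\mathbb R}\gamma(E,s)K_T(E-\mu)\,dE .\tag{3}$$

At $T=0$, therefore, all nonlinearity comes from the forbidden energies above the chemical potential.

To decide the order of the transition, define

$$G(s)=\frac{W(s)-W(0)}s,\qquad G(0)=W'(0).$$

The potential moves each level by at most $2|v|$, so

$$|G(s)-1|\le2k_F^2/\sqrt s.\tag{4}$$

The normal phase (NP) is a global minimum exactly when $\varepsilon\le\inf G$. It becomes linearly unstable at $\varepsilon=G(0)<1$, and we call the corresponding pumping strength $B_0$. This gives two criteria for the transition to the superradiant phase (SRP):

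- If $G(s)>G(0)$ for all $s>0$, the transition is continuous and occurs at $B_c=B_0$.
- If $\inf G<G(0)$, it is first order and occurs at some $B_c<B_0$.

Where $W$ is analytic we write $W=W(0)+W_1s+W_2s^2+W_3s^3+\cdots$. The quartic coefficient in the notation of Ref. [7] is $\eta=B^2W_2/(Nk_F^2)$.

## III. Zero-temperature superradiance

We begin below the first nesting filling $k_F=1/2$. Let $u=\sqrt{1-4k_F^2}$.

**Result 2** (Appendix C). *For $T=0$ and $0<k_F<1/2$, one has $B_0/A=(1+u)/16$ and*

$$W_2=\Big[\sqrt{1-k_F^2}-u+\frac{2k_F^2}{u^3}\Big]-\frac{(1-u)^2}{u^3}.\tag{5}$$

*This coefficient has exactly one zero, $k_*\approx0.474$. The transition is first order for $k_*\le k_F<1/2$, and also slightly below $k_*$.*

*There is a filling $k_e\in(0,k_*)$ below which the transition is continuous with exponent $1/2$. At $k_F=k_e$ and $B=B_0$, the critical NP and a state with $\psi\neq0$ are both global minima. This is a critical end point.*

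The bracket in Eq. (5) is positive. It is the fourth-order energy of a Fermi sea of fixed shape, which is the quantity evaluated in Ref. [7]. The last term is the energy gained by deforming the Fermi surface.

The deformation term vanishes in 1D, where the two Fermi points shift equally. Reference [7] assumes the same cancellation in 2D, but there the level shift varies around the Fermi circle. As $k_F\to1/2$ the deformation term becomes twice the bracket, and $\eta\to-\infty$. Appendix C shows that this also happens when the momenta in Eq. (1) are three-dimensional.

Above the first nesting filling we obtain a complete classification.

**Result 3** (Appendix D). *For $T=0$ and every $k_F\ge1/2$, the transition is continuous and $B_c/A=k_F^2/4$. As $B\downarrow B_c$, every global minimum satisfies*

$$\frac{4B\psi^2}{N}\simeq\Big(\frac{1-B_c/B}{pC}\Big)^{1/(p-1)},\qquad\text{so that}\quad|\psi|\propto(B-B_c)^\beta,\quad\beta=\frac1{2(p-1)}.\tag{6}$$

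*Here $\simeq$ means that the ratio tends to one. The constants are as follows, with $n$ an integer.*

| Filling | $p$ | $\beta$ | $C$ |
|---|---|---|---|
| $k_F=\frac12$ | $\frac54$ | $2$ | $\frac4\pi\int_0^1\sqrt{t(1-t^2)}\,dt$ |
| $\frac{n-1}2<k_F<\frac n2$, $n\ge2$ | $n$ | $\frac1{2n-2}$ | $\sqrt{1-4k_F^2/n^2}\,/\,[(n-1)!]^4$ |
| $k_F=1$ | $\frac52$ | $\frac13$ | $\frac2\pi\int_{-2/3}^1\sqrt{(1-t^2)(t+\frac23)}\,dt$ |
| $k_F=\frac n2$, $n\ge3$ | $n+\frac12$ | $\frac1{2n-1}$ | $C_n\equiv\frac{2}{n[(n-1)!]^4}\sqrt{\frac2{n^2-1}}$ |

In particular, $\eta$ is exactly zero for all $k_F>1$. The tricritical exponent $1/4$, which Ref. [7] finds at one filling in 1D, holds in 2D on the whole interval $1<k_F<3/2$.

The mechanism is FSN of arbitrary order. The $n$th gap opens at energy $n^2/4$ through $n$-photon scattering, and it contributes to $W$ at order $s^n$. Once the Fermi energy passes this gap, its contribution drops out of Eq. (3) entirely. Each nesting filling thus removes one more Landau coefficient, with no tuning of couplings.

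## IV. Multistability and transitions inside the superradiant phase

At every first-order filling of Result 2, the range $B_c<B<B_0$ has at least three local minima of $F$: the NP and two symmetry-related SRP states. This is the structure that Ref. [7] associates with hysteresis in 1D. With cavity loss $\kappa$, the self-consistency equation of that work keeps its form under $A\to A+\kappa^2/A$, so these stationary solutions persist.

Competing minima also appear at high filling, although the onset there is continuous.

**Result 4** (Appendix D). *Let $T=0$, $n\ge3$ and $k_F^2=n^2/4+\delta$. Put $s_0=(n^2-1)\delta/2$. For all sufficiently small $\delta>0$ there is a first-order transition inside the SRP, at a pumping strength $B_1$. As $\delta\to0$,*

$$1-\frac{B_c}{B_1}\simeq C_n\frac{(2n)^n}{(2n-1)^{n-1/2}}\,s_0^{\,n-1/2},\qquad\frac{4B_1\psi_-^2}N\simeq s_0,\qquad\frac{\psi_+^2}{\psi_-^2}\to\frac{2n}{2n-1},\tag{7}$$

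*where $\psi_\mp^2$ are the photon numbers just below and just above $B_1$.*

The jump occurs when the growing field lifts the $n$th gap through the Fermi energy.

## V. Scaling of the threshold with temperature

Let $\Delta B_0=B_0(T)-B_0(0)$ at fixed filling, and let $\ell(k)=\frac12\ln\big|\frac{1+2k}{1-2k}\big|$. The Sommerfeld expansion in Appendix E gives, as $T\to0$,

$$\frac{\Delta B_0}{B_0(0)}\simeq\begin{cases}-\dfrac{2\pi^2T^2}{3k_F(1-4k_F^2)^2\,\ell(k_F)}&\text{1D},\ k_F\ne\frac12,\\[3mm]-\dfrac{2\pi^2T^2}{3u^3(1-u)}&\text{2D},\ k_F<\frac12,\\[3mm]2K(0)\sqrt T&\text{2D},\ k_F=\frac12,\\[1mm]\sqrt{\pi T}\,e^{-(k_F^2-1/4)/T}&\text{2D},\ k_F>\frac12.\end{cases}\tag{8}$$

The 1D bound $\nu>1$ of Ref. [7] is thus sharpened to $\nu=2$. The coefficient is negative at every filling $k_F\neq1/2$, which explains the nonzero optimal temperature seen in that work. At 2D nesting the exponent is $\nu=1/2$.

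## VI. Tricritical points of the 2D gas at finite temperature

At $T=0$ the first-order region ends at $k_F=1/2$, where the free energy is not analytic. Temperature turns this singular point into a line of ordinary tricritical points. Let $y_0\approx1.11$ be the unique real zero of $K''(y)\propto\mathrm{Li}_{-3/2}(-e^y)$.

**Result 5** (Appendix F). *Fix $Y>y_0$. For all sufficiently small $T>0$, the window $|k_F^2-1/4|\le YT$ contains exactly one tricritical point. It lies at*

$$k_t^2=\tfrac14-y_0T+O(T^{3/2}),\qquad\frac{B_t}A=\frac1{16}\Big[1+2K(y_0)\sqrt T+O(T)\Big].\tag{9}$$

*Within the window, the transition is first order for $k_F<k_t$ and continuous with $\beta=1/2$ for $k_F>k_t$. At $k_F=k_t$ it is continuous, with $W_2=0$, $W_3>0$ and $\beta=1/4$.*

The proof covers all field amplitudes, so no distant minimum pre-empts these points. They arise from first-order FSN, whereas the 1D tricritical points of Ref. [7] arise from second-order FSN.

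## VII. Conclusion

We have expressed the free energy of the strongly pumped 2D Fermi gas exactly through the gaps of the self-generated lattice. Below the first nesting filling, deformation of the Fermi surface makes the transition first order. At low temperature this region ends on a tricritical line, so tricriticality is not restricted to 1D. At higher fillings and $T=0$, FSN of successive orders produces every exponent $\beta=1/m$ with $m\ge2$, and a sequence of jumps in the photon number.

Three questions remain open. We have not located $k_e$ or shown that the transition is first order on all of $(k_e,k_*)$. The tricritical line is established only at low temperature. We have not studied the dynamical stability of the minima in a lossy cavity.

## Appendix A: Derivation of the exact free energy

Let $D(z)$ be half the trace of the monodromy matrix of $h$. It is entire in $z$ and $s$. We use the following standard facts about the quasimomentum $w$, defined by $\cos2\pi w=D$ [9,17].

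For real $v$, the function $w(z)$ is analytic for $\operatorname{Im}z>0$ and takes values in the first quadrant. It has continuous boundary values $k(E)+i\gamma(E)$, where $k(E)/\pi$ is the integrated density of states. In the $j$th gap $k=j/2$. Gap $0$ means the half-line below the bottom $E_0\le0$ of the spectrum. The potential has mean zero and mean square $2s$, so

$$w(z)=z^{1/2}-\tfrac s4z^{-3/2}+o(|z|^{-3/2}),\qquad z\to i\infty .$$

Integrating over $k_y$ and then by parts gives the zero-temperature pressure

$$P_0(\mu)=\int\frac{dk_y}{2\pi}\int\frac{dk(E)}\pi(\mu-E-k_y^2)_+=\frac1{\pi^2}\int_{-\infty}^\mu k(E)\sqrt{\mu-E}\,dE .$$

Consider $\Phi(z)=w(z)\sqrt{z-\mu}$. Both factors lie in the first quadrant, so $\operatorname{Im}\Phi\ge0$ in the upper half-plane. On the real axis, $\operatorname{Im}\Phi$ equals $k\sqrt{\mu-E}$ for $E<\mu$ and $\gamma\sqrt{E-\mu}$ for $E>\mu$. Along the imaginary axis,

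$$\Phi(z)=z-\frac\mu2-\frac{\mu^2+2s}{8z}+o(1/|z|).$$

The Poisson representation of the nonnegative harmonic function $\operatorname{Im}\Phi$ reads

$$\tau\,[\operatorname{Im}\Phi(i\tau)-\tau]=\frac1\pi\int\frac{\tau^2}{E^2+\tau^2}\operatorname{Im}\Phi(E)\,dE .$$

Let $\tau\to\infty$. The left side tends to $(\mu^2+2s)/8$. By monotone convergence, the right side tends to $\pi P_0+R_0/4$. Hence

$$4\pi P_0=\tfrac12\mu^2+s-R_0(\mu,s).\tag{A1}$$

Now put $L_T(x)=L(x/T)/T$. Since $T\ln(1+e^{x/T})=L_T*x_+$, the pressure at temperature $T$ is $P_T=L_T*P_0$. Therefore

$$4\pi P_T=\tfrac12\mu^2+\tfrac{\pi^2}6T^2+s-R_T .$$

The atomic free energy per particle, $f$, satisfies $k_F^2f=\max_\mu(\mu k_F^2-4\pi P_T)$. Adding the photon energy $A\psi^2/N=As/4B$ gives Eqs. (2) and (3).

The pressure is convex in $\mu$. Any stationary point in Eq. (3) is therefore the maximum.

## Appendix B: Contributions of the individual gaps

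Write the $j$th gap as $(c_j-\Delta_j,c_j+\Delta_j)$. For the Mathieu operator every gap is open when $v\ne0$. As $s\to0$ [18,19],

$$\Delta_j^2=\frac{s^j[1+O(s)]}{[(j-1)!]^4},\qquad c_1=\tfrac14+O(s),\qquad c_j=\frac{j^2}4+\frac{2s}{j^2-1}+O(s^2)\quad(j\ge2).\tag{B1}$$

**A single gap.** In a gap, $\sinh^22\pi\gamma=D^2-1$. At $s=0$ the right side is $-\sin^2(2\pi\sqrt E)$, which has a double zero at $E=j^2/4$. By the Weierstrass preparation theorem, $c_j$ and $\Delta_j^2$ are analytic in $s$, and

$$\gamma=b_j(E,s)\sqrt{\Delta_j^2-(E-c_j)^2},$$

with $b_j$ analytic and $b_j(j^2/4,0)=1/j$. Gap $j$ therefore contributes

$$R_T^{(j)}=\frac4\pi\Delta_j^2\int_{-1}^1\sqrt{1-t^2}\;b_j(c_j+\Delta_jt,s)\,K_T(c_j+\Delta_jt-\mu)\,dt .\tag{B2}$$

This expression is even in $\Delta_j$. It is thus analytic in $(\mu,s)$ wherever $K_T$ is analytic on the integration range.

**The sum over high gaps.** Iterating the Volterra equations for the fundamental solutions gives, for complex $|v|\le1$,

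$$|D(\zeta^2)-\cos2\pi\zeta|\le\mathrm{const}\,|v|\,e^{2\pi|\operatorname{Im}\zeta|}.\tag{B3}$$

Let $\Gamma_j$ be the image of the circle $|\zeta-j/2|=1/8$ under $z=\zeta^2$. On these circles $|\sin2\pi\zeta|$ is bounded below. So there is a $v_0>0$, independent of $j$, such that for $|s|<v_0^2$ the equation $\cos2\pi w=D$ has a solution $w=\zeta+O(v)$ on $\Gamma_j$ that is analytic in $s$.

For real $v$, this solution is the quasimomentum on the upper half of $\Gamma_j$ and its Schwarz reflection on the lower half. Collapsing the contour onto the gap gives

$$R_T^{(j)}=\frac{2i}\pi\oint_{\Gamma_j}(w-\sqrt z)\,K_T(z-\mu)\,dz,\tag{B4}$$

provided $K_T(z-\mu)$ is analytic on and inside the contour.

Fix $n\ge1$. Let $j>n$, let $0\le T\le1$, and let $\mu$ lie in a small complex neighborhood of $[0,n^2/4]$. Then $|\arg(z-\mu)|\le\pi/3$ on and inside $\Gamma_j$. The representation

$$K(y)=y^{3/2}\int_0^\infty\sqrt t\,L\big(y(1-t)\big)\,dt$$

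shows that $K$ is analytic in this sector and is $O(1+|y|^{1/2})$ there.

It follows that $R_T^{(j)}$ is analytic for $|s|<v_0^2$ and bounded by $\mathrm{const}\cdot j^2$. By Eqs. (B1) and (B2) it is $O(s^j)$ at $s=0$. Schwarz's lemma then gives $|R_T^{(j)}|\le\mathrm{const}\cdot j^2(|s|/v_0^2)^j$. Summing over $j$,

$$\sum_{j>n}R_T^{(j)}\ \text{ is analytic in }(\mu,s)\text{ and is }O(s^{n+1}),\text{ uniformly in }\mu\text{ and }T.\tag{B5}$$

The same argument with $K_T$ replaced by $1$ shows that $\int\gamma\,dE$ over all gaps $j\ge n$ is $O(s^n)$.

**Gap 0.** It does not contribute when $T=0$ and $\mu>0$. For $T>0$, substitute $E=E_0(s)-\xi$. Then $\gamma/\sqrt\xi$ is analytic and bounded for small complex $s$, uniformly in $\xi\ge0$. For bounded $\xi$ this holds because $E_0$ is a simple zero of $D-1=2\sinh^2\pi\gamma$. For large $\xi$ it follows from Eq. (B3).

Also, $|K(y)|\le\mathrm{const}\cdot e^{\operatorname{Re}y}$ for $\operatorname{Re}y\le-1$. Hence $R_T^{(0)}$ is analytic and $O(e^{-1/(5T)})$ in a fixed complex neighborhood of $(\mu,s)=(1/4,0)$.

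## Appendix C: Fillings below the first nesting point

**Landau coefficients.** With $\alpha=4k^2$, the Mathieu dispersion is $E=k^2+e_1s+e_2s^2+e_3s^3+\cdots$, where [18]

$$e_1=\frac2{\alpha-1},\quad e_2=\frac{2(5\alpha+7)}{(\alpha-1)^3(\alpha-4)},\quad e_3=\frac{16(9\alpha^2+58\alpha+29)}{(\alpha-1)^5(\alpha-4)(\alpha-9)} .$$

Reverting this series gives $w=\sqrt z-2(m_1s+m_2s^2+m_3s^3+\cdots)$. Now with $\alpha=4z$,

$$m_1=\frac1{(\alpha-1)\alpha^{1/2}},\qquad m_2=\frac{15\alpha^2-35\alpha+8}{(\alpha-1)^3(\alpha-4)\alpha^{3/2}},$$

$$m_3=\frac{4(105\alpha^5-1155\alpha^4+3815\alpha^3-4705\alpha^2+1652\alpha-288)}{(\alpha-1)^5(\alpha-4)^2(\alpha-9)\alpha^{5/2}} .$$

For $0<\mu<1/4$, Appendix B shows that $R_0=r_1s+r_2s^2+r_3s^3+\cdots$ is analytic. We apply Eq. (B4), shrinking $\Gamma_1$ and $v_0$ if necessary so that $\mu$ stays outside the contour. This gives

$$r_i=\sum_{j\ge1}\operatorname*{Res}_{\alpha=j^2}\,m_i\sqrt{\alpha-4\mu}.$$

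With $t=\alpha-j^2$, the principal parts are:

| | $j=1$ | $j=2$ | $j=3$ |
|---|---|---|---|
| $m_1$ | $t^{-1}$ | $0$ | $0$ |
| $m_2$ | $4t^{-3}-3t^{-2}-t^{-1}$ | $\frac12t^{-1}$ | $0$ |
| $m_3$ | $32t^{-5}-32t^{-4}+4t^{-3}+\frac{29}6t^{-2}+\frac{125}{48}t^{-1}$ | $\frac43(t^{-2}-t^{-1})$ | $\frac1{48}t^{-1}$ |

Writing $u=\sqrt{1-4\mu}$ and $\rho=\sqrt{3+u^2}$, we obtain

$$r_1=u,\qquad r_2=\frac\rho2-u-\frac3{2u}-\frac1{2u^3},$$

$$r_3=-\frac5{4u^7}-\frac2{u^5}-\frac1{2u^3}+\frac{29}{12u}+\frac{125u}{48}+\frac2{3\rho}-\frac{4\rho}3+\frac{\sqrt{8+u^2}}{48}.$$

The maximum in Eq. (3) lies at $\mu=k_F^2+r_1's+O(s^2)$. Here primes denote $d/d\mu=-(2/u)\,d/du$ at $\mu=k_F^2$. Therefore

$$W_1=r_1,\qquad W_2=r_2+\tfrac12r_1'^2,\qquad W_3=r_3+r_1'r_2'+\tfrac12r_1''r_1'^2 .$$

The condition $\varepsilon=W_1=u$ gives $B_0$. The quartic coefficient is

$$W_2=\frac\rho2-u-\frac3{2u}+\frac2{u^2}-\frac1{2u^3}=\frac{1-u}{2u^3}\Big[3u-1+\frac{3u^3(1+u)}{2u+\rho}\Big],\tag{C1}$$

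which is Eq. (5). The last bracket increases strictly with $u$. It is negative at $u=0$ and positive at $u=1/3$. So it has a single zero $u_*<1/3$, with $u_*\approx0.316$. This defines $k_*$, and $W_2<0$ exactly when $k_F>k_*$.

The sextic coefficient is given by

$$\begin{aligned}u^7W_3={}&-\tfrac54+6u-10u^2+6u^3-\tfrac12u^4-4u^5+\Big(\tfrac{29}{12}+\tfrac2\rho\Big)u^6\\&+\Big(\tfrac2{3\rho}-\tfrac{4\rho}3+\tfrac{\sqrt{8+u^2}}{48}\Big)u^7+\tfrac{125}{48}u^8.\end{aligned}\tag{C2}$$

As a check, Eqs. (C1) and (C2) give $W_2/k_F^2\to7/2$ and $W_3/k_F^2\to-116/9$ as $k_F\to0$. These are the single-particle values $e_2$ and $e_3$ at $k=0$.

The first four terms of Eq. (C2) form an increasing function of $u$, equal to $-5/36$ at $u=1/3$. For $u\le1/3$, the $u^6$ and $u^8$ terms sum to less than $0.01$, and the other terms are negative. Hence $W_3<0$ at $k_*$.

It follows that $\inf G<G(0)$ for $k_*\le k_F<1/2$. This is an open condition in $k_F$, so it also holds slightly below $k_*$.

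**The deformation term.** Suppose the Fermi sea lies inside the lowest band and away from the zone boundary. Then $\partial_sf=\langle\partial_sE\rangle_{\rm sea}$. Conservation of $N$ gives $\partial_s\mu=\langle\partial_sE\rangle_{\rm FS}$, where the Fermi surface average is weighted by the density of states. Differentiating again,

$$\partial_s^2f=\langle\partial_s^2E\rangle_{\rm sea}-\mathcal N\operatorname{Var}_{\rm FS}(\partial_sE),\tag{C3}$$

where $\mathcal N$ is the density of states per particle at the Fermi energy.

In 1D the variance is zero. In 2D at $s=0$, we have $\mathcal N=k_F^{-2}$ and $\partial_sE=-2/(1-4k_F^2\cos^2\theta)$. Its mean is $-2/u$ and its mean square is $2(1+u^2)/u^3$. Half the variance is $(1-u)^2/u^3$, which is the last term of Eq. (5).

In 3D, put $d=\frac12-k_F\downarrow0$ and $x=\frac12-|k_x|$. For small $x$, $e_1\simeq-1/(2x)$ and $e_2\simeq1/(8x^3)$. To leading order, $x$ has probability density $12(x-d)$ in the sea and $2$ on the surface, and $\mathcal N=6$. Thus

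$$\tfrac12\partial_s^2f=\frac3{4d}-\frac3{2d}+O(\ln^2d).$$

This is negative for small $d$, so the 3D transition is also first order just below nesting.

**Small fillings in 2D.** As $(k_F,s)\to(0,0)$, the first term of Eq. (C3) tends to $7$ and the second is $O(k_F^2)$. So there is an $s_1>0$ such that $W$ is strictly convex on $[0,s_1]$ for all small $k_F$. On $(0,s_1]$ we then have $G(s)>G(0)$.

For $s\ge s_1$, use $f(s)\ge E_0(s)$, $f(0)=k_F^2/2$ and $(1-u)/k_F^2\ge2$. These give

$$\frac{s\,[G(s)-G(0)]}{k_F^2}\ge E_0(s)+2s-\frac{k_F^2}2.\tag{C4}$$

Write the normalized ground state of $h$ as $\phi_0+\sqrt2\sum_{j\ge1}\phi_j\cos jx$. Completing squares in its energy gives

$$E_0+2s=(\sqrt2v\phi_0-\phi_1)^2+\sum_{j\ge1}\Big(\sqrt2v\phi_j-\frac{\phi_{j+1}}{\sqrt2}\Big)^2+\sum_{j\ge2}\big(j^2-\tfrac12\big)\phi_j^2 .$$

This is strictly positive for $v\ne0$. Since also $E_0\ge-2|v|$, it has a positive lower bound on $s\ge s_1$. The right side of Eq. (C4) is therefore positive for small $k_F$, and the transition is continuous there.

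**The end point.** Let $k_e$ be the infimum of the fillings at which $G(s)\le G(0)$ for some $s>0$. We have shown that $0<k_e<k_*$. Below $k_e$ the transition is continuous and $W_2>0$.

Take fillings tending to $k_e$, with points $s>0$ at which $G(s)\le G(0)$. These points stay away from $0$ because $W_2(k_e)>0$, and they stay bounded by Eq. (4). A subsequence converges to some $s_e>0$. By continuity from smaller fillings, $G\ge G(0)$ everywhere at $k_e$. Hence $G(s_e)=G(0)=\inf G$, which completes Result 2.

## Appendix D: Critical scaling above the first nesting point

Let $T=0$, so that $W(0)=0$. Choosing $\mu=k_F^2$ in Eq. (3) gives

$$W(s)\ge R_0(k_F^2,s)>0\qquad(s>0),\tag{D1}$$

because all gaps are open.

Let $k_F>(n-1)/2$, with $k_F^2$ at most slightly larger than $n^2/4$. Write the maximizer in Eq. (3) as $\mu=k_F^2-m$. Then $m\ge0$, because $R_0$ is nonincreasing in $\mu$. Also $m\le2|v|$, because no level moves further than that. For small $s$, the gaps $j<n$ therefore lie below $\mu$.

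Using $\sqrt{(x+m)_+}-\sqrt{x_+}\le\sqrt m$ and the bound on $\int\gamma\,dE$ from Appendix B, we get

$$0\le W-R_0(k_F^2,s)\le\max_{m\ge0}\big(\mathrm{const}\cdot s^n\sqrt m-\tfrac12m^2\big)=O(s^{4n/3}).$$

Together with Eq. (B5), this gives

$$W(s)=R_0^{(n)}(k_F^2,s)+O(s^{n+1}+s^{4n/3}),\tag{D2}$$

locally uniformly in $k_F$.

**Proof of Result 3.** Take $n=\lceil2k_F\rceil$. By Eq. (B1), the argument of $K_0$ in Eq. (B2) is

$$c_n+\Delta_nt-k_F^2=\begin{cases}n^2/4-k_F^2+O(s)&k_F<n/2,\\ \sqrt s\,t+O(s)&k_F=1/2,\\ s\,(t+\frac23)+O(s^2)&k_F=1,\\ 2s/(n^2-1)+O(s^{3/2})&k_F=n/2,\ n\ge3.\end{cases}$$

Substitution gives $R_0^{(n)}\simeq Cs^p$, with the tabulated $p$ and $C$. In every case $1<p<\min(n+1,4n/3)$. Hence $W\simeq Cs^p$ and $G(0)=0$. By Eq. (D1), the transition is continuous and occurs at $\varepsilon=0$. Thus $B_c=Ak_F^2/4$ and $\varepsilon=1-B_c/B$.

For $\varepsilon>0$, any global minimizer has $G(s)\le\varepsilon$. By Eqs. (4) and (D1), $s\to0$ as $\varepsilon\to0$. It follows that $\sigma=s/\varepsilon^{1/(p-1)}$ stays bounded. The rescaled free energy converges to $C\sigma^p-\sigma$, uniformly on bounded sets. Its unique minimizer is $(pC)^{-1/(p-1)}$, which proves Eq. (6).

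**Proof of Result 4.** The argument of $K_0$ is now $2(s-s_0)/(n^2-1)+O(s^{3/2})$. Equations (B2) and (D2) give, uniformly for small $s$ and $\delta$,

$$W(s)=C_ns^n\big[\sqrt{(s-s_0)_+}+O(s^{3/4})\big].$$

Set $s=s_0\sigma$ and $\varepsilon=C_ns_0^{n-1/2}\lambda$, with $\lambda>0$ bounded. For a small fixed $s_1$, we have $G\ge\frac12C_ns^{n-1/2}$ on $2s_0\le s\le s_1$. On $s\ge s_1$, Eqs. (4) and (D1) bound $G$ below by a positive constant. The condition $G\le\varepsilon$ therefore keeps all minimizers at bounded $\sigma$.

As $\delta\to0$, the rescaled free energy converges uniformly on bounded sets to

$$\sigma^n\sqrt{(\sigma-1)_+}-\lambda\sigma .$$

The function $\sigma^n/\sqrt{\sigma-1}$ has its unique minimum at $\sigma_n=2n/(2n-1)$, with value $\lambda_n=(2n)^n/(2n-1)^{n-1/2}$. The minimizers of the limit function are therefore:

- only $\sigma=1$, for $0<\lambda<\lambda_n$;
- exactly $1$ and $\sigma_n$, for $\lambda=\lambda_n$;
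- points $\sigma\ge\sigma_n$, for $\lambda>\lambda_n$.

At any fixed $\delta$, the minimizers are nondecreasing in $\lambda$. For small $\delta$ they pass the midpoint $(1+\sigma_n)/2$ at some $\lambda(\delta)$, and $\lambda(\delta)\to\lambda_n$. Their left and right limits at $\lambda(\delta)$ are both global minimizers, one on each side of the midpoint. As $\delta\to0$ they must converge to $1$ and $\sigma_n$. This proves Eq. (7).

## Appendix E: Temperature dependence of the threshold

The grand-canonical susceptibility at temperature $T$ is the zero-temperature one convolved with $L_T$ [20]. The field-induced change of $\mu$ does not affect the free energy at order $s$.

**1D.** Let $X$ be a random variable with density $L$, whose variance is $\pi^2/3$. Put $k=\sqrt{(\mu+TX)_+}$. The density and threshold conditions are

$$\langle k\rangle=k_F,\qquad\frac{Ak_F}{4B_0}=\langle\ell(k)\rangle .$$

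For $k_F\ne1/2$, values of $k$ outside a fixed neighborhood of $k_F$ contribute an exponentially small amount. This includes the integrable singularity of $\ell$. In the Taylor expansion about $k_F$, the linear term vanishes by the density condition. Hence

$$\langle\ell\rangle-\ell(k_F)\simeq\tfrac12\ell''(k_F)\operatorname{Var}k,\qquad\ell''(k_F)=\frac{16k_F}{(1-4k_F^2)^2},\qquad\operatorname{Var}k\simeq\frac{\pi^2T^2}{12k_F^2}.$$

This gives the first line of Eq. (8).

**2D.** Here $\mu=T\ln(e^{k_F^2/T}-1)$, and

$$\frac{Ak_F^2}{4B_0}=(L_T*\Pi)(\mu),\qquad\Pi(\mu)=\Theta(\mu)\big[1-\sqrt{(1-4\mu)_+}\big].$$

For $k_F<1/2$ we have $\Pi''=4/u^3$, so the convolution is $1-u+2\pi^2T^2/(3u^3)+O(T^4)$. For $k_F\ge1/2$ it is $1-2K_T(\frac14-k_F^2)+O(e^{-k_F^2/T})$. Since $K(y)\simeq\frac{\sqrt\pi}2e^y$ as $y\to-\infty$, the remaining lines of Eq. (8) follow.

## Appendix F: The finite-temperature tricritical line

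Write $k_F^2=\frac14-Ty$ with $|y|\le Y$, and $s=T^2\sigma$. We may take $v\ge0$.

**Step 1: large fields do not compete.** The function $R_0$ is nonnegative and nonincreasing in $\mu$, so $R_T\ge R_0/2$. Let $M\ge4Y$ and $MT\le v\le4$. Then $k_F^2\le(1+v)/4$, and

$$W\ge\tfrac12R_0\big(\tfrac{1+v}4,v^2\big)\ge c\,v^{5/2}$$

with an absolute constant $c>0$. The last inequality follows from Eq. (B2) for small $v$, and from positivity and continuity for the remaining $v$.

Since $W(0)$ is exponentially small, $G\ge c\sqrt{MT}-o(\sqrt T)$ in this range. For $v\ge4$, Eq. (4) gives $G\ge1/2$. On the other hand, the convolution formula of Appendix E gives $G(0)=2\sqrt TK(y)+o(\sqrt T)$.

We fix $M$ so large that $c\sqrt M>2K(Y)$. For small $T$ it follows that $G(s)>G(0)$ whenever $\sigma\ge M^2$.

**Step 2: the scaling limit.** Let $\hat R(y,\sigma)=T^{-5/2}R_T(\frac14-Ty,T^2\sigma)$. The function $K$ is analytic for $|\operatorname{Im}y|<\pi$. Equations (B1), (B2) and (B5), together with the estimate for gap 0, give

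$$\hat R=\sigma g(y,\sigma)+O(T),\qquad g(y,\sigma)=\frac4\pi\int_{-1}^1\sqrt{1-t^2}\,K(y+\sqrt\sigma\,t)\,dt .$$

This holds uniformly in a fixed complex neighborhood of $[-Y,Y]\times[0,M^2]$.

With $\mu=k_F^2+Tm$, the stationarity condition in Eq. (3) becomes $m=-\sqrt T\,\partial_y\hat R(y-m,\sigma)$. For small $T$ this is a contraction, with an analytic solution $m=O(\sqrt T)$. Hence $T^{-5/2}W=\sigma g+O(\sqrt T)$. By Cauchy's estimates,

$$g_T(y,\sigma)\equiv T^{-1/2}G(T^2\sigma)=g(y,\sigma)+O(\sqrt T)\tag{F1}$$

on the real rectangle, and the same holds for each derivative. At small $\sigma$,

$$g=2K(y)+\tfrac14K''(y)\,\sigma+\tfrac1{96}K^{(4)}(y)\,\sigma^2+\cdots.\tag{F2}$$

**Step 3: signs of the scaling function.** We use the classical variation-diminishing property of $L$ [21]: if $\phi\not\equiv0$ has $m$ sign changes, then $L*\phi$ has at most $m$ real zeros, counted with multiplicity. It follows from the identity

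$$(L*\phi)(\ln a)=a\int_0^\infty\frac{\phi(\ln b)}{(a+b)^2}\,db=a\int_0^\infty\tau e^{-a\tau}\Big[\int_0^\infty e^{-b\tau}\phi(\ln b)\,db\Big]d\tau$$

by applying Descartes' rule for Laplace transforms twice. That rule states that a Laplace transform has no more zeros, with multiplicity, than the original function has sign changes. All integrals converge absolutely for the functions used below.

We have $K'=L*\phi$, where $\phi(x)=1/(2\sqrt x)$ for $x>0$ and $\phi=0$ otherwise. So $K'$ is positive and tends to zero at $\pm\infty$. For any constant $\lambda>0$, the function $\phi-\lambda$ has two sign changes. Hence $K'$ takes each value at most twice, with multiplicity.

Let $y_0$ be a global maximum of $K'$. It must be nondegenerate. There is no other critical point, since its value would be taken at least three times with multiplicity. Therefore

$$K''>0\ \text{ for }y<y_0,\qquad K''<0\ \text{ for }y>y_0,\qquad K'''(y_0)<0.\tag{F3}$$

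Also $y_0>0$, because $K''=L'*\phi$ is positive for $y\le0$.

Next consider the odd function

$$J_y(t)=K'(y+t)-K'(y-t).$$

It is the convolution of $L$ with $\phi(y+t)-\phi(y-t)$, which has at most three sign changes. So $J_y$ has at most three zeros. It is positive for large $t$, because $K'$ decays as a power at $+\infty$ and exponentially at $-\infty$. There are two cases.

- For $y<y_0$, $J_y$ is also positive for small $t>0$. If it had a positive zero, it would have at least two with multiplicity, and hence five zeros in all. So $J_y>0$ for all $t>0$.
- For $y=y_0$, the origin is a zero of order at least three. It is therefore exactly triple, and it is the only zero. So $J_{y_0}>0$ for $t>0$, and $K^{(4)}(y_0)=\frac12J_{y_0}'''(0)>0$.

Consequently,

$$q(y,\sigma)\equiv\partial_\sigma g=\frac2{\pi\sqrt\sigma}\int_0^1t\sqrt{1-t^2}\,J_y(\sqrt\sigma\,t)\,dt>0\qquad(y\le y_0,\ \sigma>0).\tag{F4}$$

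By Eq. (F2), $q(y,0)=K''(y)/4$. At $(y_0,0)$ we have $\partial_yq<0$ and $\partial_\sigma q>0$.

**Step 4: return to $T>0$.** By Eqs. (F3) and (F4), we can choose $\sigma_1>0$ and then $\theta>0$ so that:

1. $\partial_yq<0$ and $\partial_\sigma q>0$ on $[y_0-\theta,y_0+\theta]\times[0,\sigma_1]$;
2. $q>0$ on $[-Y,y_0+\theta]\times[\sigma_1,M^2]$ and on $[-Y,y_0-\theta]\times[0,M^2]$;
3. $q(y,0)<0$ on $[y_0+\theta,Y]$.

These are strict inequalities on compact sets. By Eq. (F1), they also hold for $q_T=\partial_\sigma g_T$ when $T$ is small. It follows that $W_2=T^{-3/2}q_T(y,0)$ has exactly one zero in $[-Y,Y]$, located at $y_T=y_0+O(\sqrt T)$.

For $y>y_T$ we have $W_2<0$, so the transition is first order.

For $y\le y_T$ we have $q_T>0$ on $0<\sigma\le M^2$. Together with Step 1, this gives $G(s)>G(0)$ for every $s>0$, so the transition is continuous. If $y<y_T$, then $W_2>0$ and $\beta=1/2$. At $y=y_T$,

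$$W_2=0,\qquad W_3\simeq\frac{K^{(4)}(y_0)}{96\,T^{7/2}}>0,$$

and $\beta=1/4$. Finally, the threshold condition $\varepsilon=G(0)=2K(y_0)\sqrt T+O(T)$ gives $B_t$ in Eq. (9). This proves Result 5.
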